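\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\cH{{\mathcal H}}
\def\li{{\rm Li}_2}
\def\PV{{\mathcal{PV}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The modular-type formula for $(x;q)_\infty$ by partial fractions]{A partial-fraction proof of the modular-type formula for the infinite product $(1-x)(1-xq)(1-xq^2)\cdots$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(x;q)_\infty=\prod_{n\ge0}(1-xq^n)$. C.~Zhang expressed $\log(x;q)_\infty$ exactly by means of the dilogarithm, the Gamma function and a term $M$, which consists of a series in the modular variable and a singular integral. We give a short real-variable proof of his theorem. Up to sign, $M$ is the error made by the trapezoidal rule on Binet's integral for $\log\Gamma$, and this error is computed by using Euler's partial fraction expansion of $\coth$ twice. No summation formula, contour deformation or limit of oscillatory integrals is needed. We also deduce the complex form of the formula and make its domain of validity precise.
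\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $q=e^{2\pi i\tau}$ and $x=e^{2\pi i\nu}$, with $\tau$ in the upper half-plane $\cH$, and put
$$
(x;q)_\infty=\prod_{n\ge0}(1-xq^n),\qquad q^*=e^{-2\pi i/\tau},\qquad x^*=e^{2\pi i\nu/\tau}.
$$
For $x=q$ this product is essentially Dedekind's $\eta$-function, and so obeys a modular relation. For general $x$, Ramanujan recorded an expansion near $q=1$ that involves a divergent series \cite[Entry 6', p.~268]{Be}. Zhang \cite{Zh1,Zh2} turned this expansion into an exact identity, in which an integral replaces the divergent series and the factor $(x^*q^*;q^*)_\infty$ appears. His main result is Theorem \ref{theorem:main} below, and our purpose is to prove it as simply as we can.

\subsection{Earlier approaches}\label{subsec:earlier}

The proof in \cite[\S4]{Zh1} follows Stieltjes \cite{St}. The logarithm of the $N$-th partial product is written in terms of four oscillatory integrals. Their behaviour as $N\to\infty$ is found in a series of lemmas, and the divergent parts are then cancelled against each other.

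Related identities have since been obtained by complex analysis. Bettin and Drappeau \cite{BD} derive reciprocity formulas for finite $q$-products from the Abel--Plana formula. Garoufalidis and Kashaev \cite{GK} identify the logarithm of Faddeev's quantum dilogarithm with a Borel sum. Aljanabi and Mondal \cite{AM}, using an integral formula of Abel--Plana type due to Wheeler, show that Borel sums of the asymptotic series of $\log(x;q)_\infty$ are differences between this function and a modular transform of it.

The work closest to ours is that of Arabi Ardehali and Rosengren \cite{AR}, who write $(x;q)_\infty$ as an infinite product of Gamma functions. In their first proof, $\log(x;q)_\infty$ is viewed, up to elementary terms and a dilogarithm, as a sum of equally spaced values of Binet's integrand, and Poisson's formula is applied to this sum. The first of these two steps is also how \S\ref{subsec:end} begins, and we claim no credit for it. Poisson's formula gives an infinite sum of Stirling remainders. To reach Zhang's theorem from there, one would still have to convert that sum into the modular series and the singular integral.

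\subsection{The method}

We obtain the series and the integral directly. By Euler's expansion of $\coth$, Binet's integrand is a sum over $n\ge1$ of functions $e^{-2\pi\xi v}/(n^2+v^2)$. By Laplace's integral, each of these is a superposition of functions $1/(u^2+v^2)$. On the latter, the error of the trapezoidal rule is given exactly by Euler's expansion once more. The outcome is the $n$-th term of Zhang's remainder $M$, in the very form in which he states it.

Using the expansion of $\coth$ in two variables is a known way to prove the $\eta$-relation and Ramanujan's formula for $\zeta(2m+1)$; see \cite{Maw} and its references. The expansion also enters the second proof in \cite{AR}. What we add is Lemma \ref{lemma:term}, which makes this method work for a general $x$. The identity in that lemma could also be reached by Abel--Plana summation, with indentations around poles on the boundary. The proof given here needs only a rational identity and Fubini's theorem.

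\subsection{Plan of the paper}

Section \ref{section:main} contains the statement of the main theorem, the interpretation of $M$ as a quadrature error, and the passage to complex variables. The main theorem is proved in Section \ref{section:proof}, which can be read immediately after \S\ref{subsec:trapezoid}. Apart from standard calculus, it relies only on the textbook formulas listed in \S\ref{subsec:classical}.

\section{The modular-type formula for $(x;q)_\infty$}\label{section:main}

\subsection{Statement for real variables}\label{subsec:main}

We write $\PV\int_0^\infty$ for the limit of $\int_0^{1-\epsilon}+\int_{1+\epsilon}^\infty$ as $\epsilon\to0^+$.

\begin{theorem}[{Zhang \cite[Theorem 2.1]{Zh1}}]\label{theorem:main}
For $\alpha>0$ and $\xi>-1$, put $q=e^{-2\pi\alpha}$ and $x=q^{1+\xi}$. Then
\begin{align}\label{equation:main}
\log(x;q)_\infty={}&-\frac{\pi}{12\alpha}+\log\frac{\sqrt{2\pi}}{\Gamma(\xi+1)}+\frac{\pi\alpha}{12}
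-\Bigl(\xi+\frac12\Bigr)\log\frac{1-e^{-2\pi\alpha\xi}}{\xi}\\
&+\int_0^\xi\Bigl(\frac{2\pi\alpha t}{e^{2\pi\alpha t}-1}-1\Bigr)\,dt+M(\alpha,\xi),\notag
\end{align}
where
\begin{equation}\label{equation:M}
M(\alpha,\xi)=-\sum_{n=1}^\infty\frac{\cos2\pi n\xi}{n(e^{2\pi n/\alpha}-1)}
-\frac2\pi\,\PV\!\int_0^\infty\sum_{n=1}^\infty\frac{\sin2\pi n\xi t}{n(e^{2\pi nt/\alpha}-1)}\,\frac{dt}{1-t^2}\,.
\end{equation}
\end{theorem}

At $\xi=0$ the quotient $(1-e^{-2\pi\alpha\xi})/\xi$ takes its limiting value $2\pi\alpha$. The singular integral then vanishes, and \eqref{equation:main} becomes the modular relation for $\eta$, which our proof does not assume.

\subsection{The term $M$ as a quadrature error}\label{subsec:trapezoid}

The error of the trapezoidal rule of step $\alpha$ on $[0,\infty)$ is the linear functional
$$
E[f]=\frac\alpha2\,f(0)+\alpha\sum_{k=1}^\infty f(k\alpha)-\int_0^\infty f(v)\,dv\,.
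$$
It will always act on the variable $v$, and only when the series and the integral both converge absolutely. For $\xi>0$, let
$$
B(v)=\frac1{e^{2\pi v}-1}-\frac1{2\pi v}+\frac12\,,\qquad
\varphi(v)=\frac{B(v)}v\,e^{-2\pi\xi v},\qquad \varphi(0)=\frac\pi6\,.
$$
The substance of Theorem \ref{theorem:main} lies in the following statement.

\begin{proposition}\label{proposition:E}
If $\alpha>0$ and $\xi>0$, then $M(\alpha,\xi)=-E[\varphi]$.
\end{proposition}

To state its first consequence, let $\li(y)=\sum_{k\ge1}y^k/k^2$ and
$$
g(s)=\log\sqrt{2\pi}-\log\Gamma(s+1)+\Bigl(s+\frac12\Bigr)\log s-s,\qquad s\in\CC\setminus(-\infty,0],
$$
with the branches that are real for $s>0$. In \S\ref{subsec:end} we shall see that, for $\xi>0$ and $y=q^\xi$,
\begin{equation}\label{equation:dilogform}
\log(y;q)_\infty=\frac{\li(y)}{\log q}+\frac12\log(1-y)-\frac{\log q}{24}+g(\xi)+M(\alpha,\xi).
\end{equation}
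This is the variant \cite[Theorem 2.3]{Zh1} of the main theorem.

\subsection{Passage to complex variables}\label{subsec:complex}

Nothing in this subsection is needed for the proof of Theorem \ref{theorem:main}. For $\tau\in\cH$, write $\nu=a+b\tau$ with $a,b\in\RR$. Let $\Omega$ be the set of pairs $(\tau,\nu)$ for which $(a,b)$ avoids the three sets
$$
\{a\ge1,\ b\ge0\},\qquad\{a\le-1,\ b\le0\},\qquad\{a=0,\ b\le0\}.
$$
The domain $\Omega$ is simply connected, and on it $\nu\notin\ZZ$ and $\nu/\tau\notin(-\infty,0]$. With $x=e^{2\pi i\nu}$, the functions $\sqrt{1-x}$ and $\li(x)$ therefore continue analytically to $\Omega$ from their principal values on the part $b>0$. We use these branches. Following \cite{Zh1}, put
$$
P(\tau,\nu)=\int_0^{\infty e^{id}}\frac{\sin(\nu t/\tau)}{e^{it/\tau}-1}\,\Bigl(\cot\frac t2-\frac2t\Bigr)\frac{dt}t\,,
$$
where $d\in(-\pi,0)$ is chosen so that $|\Im(\nu e^{id}/\tau)|<-\Im(e^{id}/\tau)$. This condition makes the integrand decay exponentially.

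\begin{theorem}[{cf.\ \cite[Theorem 2.9]{Zh1}}]\label{theorem:complex}
The function $P$ is well defined and holomorphic on $\Omega$. On this domain, with $\log q=2\pi i\tau$,
\begin{equation}\label{equation:complex}
(x;q)_\infty=q^{-1/24}\sqrt{1-x}\;(x^*q^*;q^*)_\infty\,
\exp\Bigl(\frac{\li(x)}{\log q}+g\Bigl(\frac\nu\tau\Bigr)+P(\tau,\nu)\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
The directions $d\in(-\pi,0)$ with $\Im(e^{id}/\tau)<0$ are the arguments of $\tau/(\tau-c)$ for $c>0$. In terms of $c$, the condition on $d$ reads $|a+bc|<1$. On $\Omega$ it is satisfied by a non-empty interval of values $c>0$, and by Cauchy's theorem these all give the same integral. For fixed $d$ the condition is open in $(\tau,\nu)$, so $P$ is holomorphic.

By the identity theorem in each variable, it suffices to prove \eqref{equation:complex} for $\tau=i\alpha$ and $\nu=i\alpha\xi$ with $\alpha,\xi>0$. Take $d<0$ close to $0$ and insert
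$$
\cot\frac t2-\frac2t=-\sum_{n\ge1}\frac{4t}{4\pi^2n^2-t^2}\,.
$$
We may integrate termwise, because $|4\pi^2n^2-t^2|\ge4\pi^2n^2|\sin2d|$ on the ray. Replace $t$ by $2\pi nt$ in the $n$-th term and turn the ray onto the real axis, passing below $t=1$. In the notation \eqref{equation:Mn}, this term becomes
$$
-\frac2\pi\,\PV\!\int_0^\infty\frac{F_n(t)}{1-t^2}\,dt+iF_n(1)=M_n+\frac{(x^*q^*)^n}{n(1-q^{*n})}\,.
$$
Summing over $n$ with Lemma \ref{lemma:sum} gives $P=M-\log(x^*q^*;q^*)_\infty$. Hence \eqref{equation:complex} is the exponential of \eqref{equation:dilogform}.
\end{proof}

In \cite{Zh1}, formula \eqref{equation:complex} is stated on the larger domain where $\nu\notin(-\infty,-1]\cup[1,\infty)$ and $\nu/\tau\notin(-\infty,0]$. That domain is also simply connected and avoids $\nu\in\ZZ$. Solving \eqref{equation:complex} for $e^P$ therefore continues $e^P$ meromorphically to it, and the formula holds there in this sense. However, $P$ itself is not holomorphic on the whole larger domain, contrary to \cite[Lemma 2.5]{Zh1}. Indeed, at $\nu=1+\tau$ we have $x=q$ and $x^*q^*=1$. Thus $(x^*q^*;q^*)_\infty$ vanishes while $(x;q)_\infty$ does not, and $e^P$ has a pole.

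\section{Proof of Theorem \ref{theorem:main}}\label{section:proof}

Fix $\alpha>0$, and put $K(u)=1/(e^{2\pi u/\alpha}-1)$ and
\begin{equation}\label{equation:Mn}
F_n(t)=\frac{K(nt)}n\,\sin2\pi n\xi t,\qquad
M_n=-\frac{K(n)}n\,\cos2\pi n\xi-\frac2\pi\,\PV\!\int_0^\infty\frac{F_n(t)}{1-t^2}\,dt\,.
\end{equation}

\subsection{Classical formulas}\label{subsec:classical}

Euler's expansion
$$
\frac1{2s^2}+\sum_{k\ge1}\frac1{s^2+k^2}=\frac{\pi}{2s}\,\coth\pi s
$$
gives, for $s=v$ and for $s=u/\alpha$ respectively,
\begin{equation}\label{equation:Euler}
\frac{B(v)}v=\frac1\pi\sum_{n=1}^\infty\frac1{n^2+v^2}\quad(v\ge0),\qquad
E\Bigl[\frac1{u^2+v^2}\Bigr]=\frac{\pi K(u)}u\quad(u>0).
\end{equation}
For $\lambda>0$ and $w\ge0$ we have
\begin{equation}\label{equation:Laplace}
\frac2\pi\int_0^\infty\frac{w^2\sin\lambda t}{t(t^2+w^2)}\,dt=1-e^{-\lambda w},\qquad
\frac2\pi\,\PV\!\int_0^\infty\frac{\sin\lambda t}{t(1-t^2)}\,dt=1-\cos\lambda\,.
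\end{equation}
The first formula is Laplace's integral $\int_0^\infty\frac{\cos\lambda t}{t^2+w^2}\,dt=\frac\pi{2w}e^{-\lambda w}$, integrated in $\lambda$. The second follows from Dirichlet's integral $\int_{\RR}\frac{\sin\lambda t}t\,dt=\pi$ by splitting $1/(t(1-t^2))$ into partial fractions. Finally, Binet's formula \cite[Theorem 1.6.3 (i)]{AAR} says that
\begin{equation}\label{equation:Binet}
\int_0^\infty\varphi(v)\,dv=-g(\xi)\qquad(\xi>0).
\end{equation}

\subsection{The $n$-th term of $M$}

\begin{lemma}\label{lemma:term}
For $\xi>0$ and $n\ge1$, we have $\displaystyle M_n=-\frac1\pi\,E\Bigl[\frac{e^{-2\pi\xi v}}{n^2+v^2}\Bigr]$.
\end{lemma}

\begin{proof}
Take $\lambda=2\pi n\xi$ and $w=v/n$ in the first formula of \eqref{equation:Laplace}, and divide by $n^2+v^2$. Since
$$
\frac{v^2}{(n^2+v^2)(n^2t^2+v^2)}=\frac1{1-t^2}\Bigl(\frac1{n^2+v^2}-\frac{t^2}{n^2t^2+v^2}\Bigr),
$$
we obtain
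$$
\frac{1-e^{-2\pi\xi v}}{n^2+v^2}=\frac2\pi\int_0^\infty\Bigl(\frac1{n^2+v^2}-\frac{t^2}{n^2t^2+v^2}\Bigr)\frac{\sin\lambda t}{t(1-t^2)}\,dt\,.
$$
By $|\sin\lambda t|\le\sqrt{\lambda t}$ and the substitution $t\mapsto vt$, the modulus of the integrand has integral at most $C\sqrt v/(n^2+v^2)$, with $C$ independent of $v$. This bound is summable over $v\in\alpha\ZZ_{\ge0}$ and integrable over $v>0$. By Fubini's theorem we may therefore apply $E/\pi$ under the integral sign. The second formulas of \eqref{equation:Euler} and \eqref{equation:Laplace} then give
\begin{align*}
\frac{K(n)}n-\frac1\pi\,E\Bigl[\frac{e^{-2\pi\xi v}}{n^2+v^2}\Bigr]
&=\frac2\pi\int_0^\infty\frac{K(n)-tK(nt)}n\,\frac{\sin\lambda t}{t(1-t^2)}\,dt\\
&=\frac{K(n)}n\,(1-\cos\lambda)-\frac2\pi\,\PV\!\int_0^\infty\frac{F_n(t)}{1-t^2}\,dt\,.
\end{align*}
The last line equals $K(n)/n+M_n$.
\end{proof}

\subsection{Summation over $n$}

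\begin{lemma}\label{lemma:sum}
In the strip $|\Im\xi|<1/(2\alpha)$, formula \eqref{equation:M} defines a holomorphic function of $\xi$, and $M(\alpha,\xi)=\sum_{n\ge1}M_n$.
\end{lemma}

\begin{proof}
Let $\xi$ lie in the strip, with $|\xi|\le R$; the bounds below are uniform in such $\xi$. The terms of the cosine series are $O(e^{-\pi n/\alpha})$. From $|\sin z|\le|z|e^{|\Im z|}$ we get $|F_n(t)|\le\pi Rt/\sinh(\pi nt/\alpha)$, and this bound has integral $O(n^{-2})$ over $(0,\infty)$. On $[\frac12,\frac32]$, both $F_n$ and $F_n'$ are $O(e^{-\pi n/(2\alpha)})$. Hence $(F_n(t)-F_n(1))/(1-t^2)$ is dominated by a function of $t$ whose integral over $(0,\infty)$ is $O(n^{-2})$. As $\PV\int_0^\infty dt/(1-t^2)=0$, we have
$$
\PV\!\int_0^\infty\frac{F(t)}{1-t^2}\,dt=\int_0^\infty\frac{F(t)-F(1)}{1-t^2}\,dt
$$
for $F=F_n$ and for $F=\sum_nF_n$. Both assertions follow by dominated convergence.
\end{proof}

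\begin{proof}[Proof of Proposition \ref{proposition:E}]
By \eqref{equation:Euler}, $\varphi(v)=\frac1\pi\sum_{n\ge1}e^{-2\pi\xi v}/(n^2+v^2)$. The terms are positive, so $E$ may be applied term by term. Lemmas \ref{lemma:term} and \ref{lemma:sum} give $E[\varphi]=-\sum_nM_n=-M(\alpha,\xi)$.
\end{proof}

\subsection{Conclusion of the proof}\label{subsec:end}

Suppose first that $\xi>0$, and put $y=q^\xi$. Expand each $\log(1-yq^j)$ in powers of $yq^j$, sum over $j\ge0$, and use $1/(1-q^k)=B(k\alpha)+1/(2\pi k\alpha)+1/2$. This gives
$$
\log(y;q)_\infty=-\sum_{k=1}^\infty\frac{y^k}{k(1-q^k)}
=-\alpha\sum_{k=1}^\infty\varphi(k\alpha)-\frac{\li(y)}{2\pi\alpha}+\frac12\log(1-y).
$$
By Proposition \ref{proposition:E}, formula \eqref{equation:Binet} and $\varphi(0)=\pi/6$,
$$
-\alpha\sum_{k=1}^\infty\varphi(k\alpha)=\frac{\pi\alpha}{12}+g(\xi)+M(\alpha,\xi).
$$
This proves \eqref{equation:dilogform}. Now $\log(x;q)_\infty=\log(y;q)_\infty-\log(1-y)$. Moreover, $\li(1)=\pi^2/6$ and an integration by parts give
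$$
\frac{\li(y)}{2\pi\alpha}=\frac\pi{12\alpha}+\int_0^\xi\log(1-q^t)\,dt
=\frac\pi{12\alpha}+\xi\log(1-y)-\int_0^\xi\frac{2\pi\alpha t}{e^{2\pi\alpha t}-1}\,dt\,.
$$
Substituting these two relations and the definition of $g$ into \eqref{equation:dilogform}, we obtain \eqref{equation:main} for $\xi>0$.

Finally, every term of \eqref{equation:main} is a real-analytic function of $\xi$ on $(-1,\infty)$. For $M$ this follows from Lemma \ref{lemma:sum}, and for the other terms it is clear. So \eqref{equation:main} holds for all $\xi>-1$. \qed

\end{document}
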